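\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title{Distinct zeta zeros and the zeros of the derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11M26.}
\keywords{Riemann zeta-function, distinct zeros, zeros of the derivative, Blaschke products}
\maketitle

\section{Introduction}

The Riemann hypothesis (RH) is assumed everywhere below. Proofs of it have recently been announced (see \cite{RH}), and we use only its statement. Write $\rho=\frac12+i\gamma$ for a nontrivial zero of $\zeta(s)$ and $m(\rho)$ for its order. Let $N(T,H)$ count the zeros with $T<\gamma\le T+H$ according to multiplicity, and let $N_d(T,H)$ count each of them once.

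Bondarenko and Heap \cite{BH} have shown that the lower limit $\mu$ of the normalized spacings between zeros is at most $1/2$. For the corresponding quantity formed with distinct zeros, Bui, Goldston, Milinovich, and Montgomery \cite{BGMM} obtained $\mu_d\le0.991$. The two bounds are far apart because a double zero is hard to tell from a close pair.

The non-real zeros $\rho'=\beta'+i\gamma'$ of $\zeta'(s)$ measure both phenomena on one scale. They satisfy $\beta'\ge\frac12$. A zero of $\zeta(s)$ of order $m$ produces $m-1$ of them on the critical line, while close pairs correspond to small positive values of $(\beta'-\frac12)\log T$; see \cite{R,So,Zh}. Following Soundararajan \cite{So}, we set
\[
m^+(\nu):=\limsup_{T\to\infty}\frac{2\pi}{T\log T}\,\#\Big\{\rho':0<\gamma'\le T,\ \beta'\le\frac12+\frac{\nu}{\log T}\Big\}.
\]
Thus $1-m^+(0)$ is the lower density of the distinct zeros of $\zeta(s)$.

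Two methods give good bounds for $m^+(0)$. One is Montgomery's pair correlation method \cite{M,CGdL}. The other uses the mollified discrete moments of Conrey, Ghosh, and Gonek \cite{CGG,BHB}. By combining them, Xu \cite{Xu} has shown that $71.27\%$ of the zeros are simple and $85.36\%$ are distinct. These arguments do not locate the zeros of $\zeta'(s)$ that are off the line. For $\nu>0$ one has the mollifier methods of Levinson \cite{Le} and of Conrey and Ghosh \cite{CG}.

Here we give a different argument, which needs neither a mollifier nor a sum over pairs of zeros. It counts all the zeros of $\zeta'(s)$, with weight $1$ on the critical line and a decaying weight to its right. Put
\[
c(\theta):=\sum_{k=1}^\infty\frac{k!}{(2k+1)!}\,\theta^{2k+1},\qquad c(1)=\frac16+\frac1{60}+\frac1{840}+\cdots=0.184593\ldots.
\]

\begin{theorem}\label{thm1}
Assume RH. Fix $0<\theta\le h\le1$ and let $H=T^h$. Then, as $T\to\infty$,
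\[
\sum_{T<\gamma'\le T+H}T^{\theta(1-2\beta')}\le\big(1-\theta+c(\theta)+o(1)\big)\,N(T,H).
\]
In particular, $\sum_{T<\gamma'\le2T}T^{1-2\beta'}\le0.1846\,N(T,T)$ for all large $T$.
\end{theorem}

The sum is $\gg N(T,T)$ in the last case, because a positive proportion of the $\rho'$ lie within $O(1/\log T)$ of the line \cite{So}.

\begin{corollary}\label{cor1}
Assume RH. For every $\nu\ge0$ we have
\[
m^+(\nu)\le0.1846\,e^{2\nu}.
\]
Moreover, for fixed $0<h\le1$,
\[
N_d(T,T^h)\ge\big(h-c(h)+o(1)\big)\,N(T,T^h).
\]
\end{corollary}

For example, $(\beta'-\frac12)\log T>0.15$ for more than three quarters of the zeros of $\zeta'(s)$. We know of no earlier bound of this strength for small positive $\nu$.

We should say plainly where these results fall short. They do not improve the bounds for $\mu$ or $\mu_d$. At $\nu=0$ they give $81.5\%$ distinct zeros, which is less than Xu's proportion. What is new is the control of the zeros near the line, together with the following exact formula.

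Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $G=\xi'/\xi$. The coefficients $\lambda_n$ of Keiper and Li \cite{Ke,Li}, in Li's normalization, are given by
\[
G\Big(\frac1{1-z}\Big)=(1-z)^2\sum_{n\ge0}\lambda_{n+1}z^n .
\]
Define real numbers $b_n$, with $b_0=0$, by
\begin{equation}\label{bn}
\frac{G(s)-\lambda_1}{G(s)+\lambda_1}=\sum_{n\ge0}b_nz^n,\qquad s=\frac1{1-z}.
\end{equation}
Each $b_n$ is a rational function of $\lambda_1,\dots,\lambda_{n+1}$. The classical identity $2\lambda_1=\sum|\rho|^{-2}$ counts zeros with multiplicity. Its analogue for distinct zeros is as follows.

\begin{theorem}\label{thm2}
Assume RH. Then
\[
\sum_{\rho\ \mathrm{distinct}}\frac1{|\rho|^2}=1-\frac{\lambda_2}{\lambda_1}+\sum_{n=1}^\infty n\,(b_n-b_{n-1})^2 .
\]
Hence all the zeros of $\zeta(s)$ are simple if and only if
\[
\sum_{n=1}^\infty n\,(b_n-b_{n-1})^2=2\lambda_1+\frac{\lambda_2}{\lambda_1}-1=3.04458\ldots.
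\]
\end{theorem}

Both theorems come from one observation. For $a>0$, the function $(G-a)/(G+a)$ has modulus one on the critical line, and it turns once around the circle for each distinct zero, whatever the multiplicity. Its winding can be bounded below by means of its first $T$ Dirichlet coefficients.

Several earlier ideas lie behind this. The quotient is essentially the one whose argument Levinson \cite{Le} studied. Bondarenko and Heap \cite{BH} compare a bounded quotient of zeta-functions with its Dirichlet series. Alp\"oge and Furman \cite{AF} count zeros by comparing a rank with a trace. Proposition \ref{prop1} below is a quantitative form of the classical Schur--Cohn test, and Theorem \ref{thm2} rests on a formula of Carleson \cite{Ca}.

\section{Blaschke products and the proof of Theorem \ref{thm1}}

Let $U>0$, and let $\|\cdot\|$ be the norm of $L^2(0,U)$. For $f\in L^2(0,U)$ put $\widehat f(z)=\int_0^Uf(u)e^{-zu}\,du$. Suppose that $\Phi$ is bounded and holomorphic in $\Re z>a$, where $a\ge0$. By the Paley--Wiener theorem, $\Phi\widehat f$ is the Laplace transform of a function on $(0,\infty)$. We write $V_\Phi f$ for the restriction of that function to $(0,U)$.

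Multiplication by $\Phi$ preserves the transforms of functions vanishing on $(0,U)$, so $V_{\Phi\Psi}=V_\Phi V_\Psi$. Plancherel's theorem gives
\begin{equation}\label{planch}
\|V_\Phi f\|^2\le\frac{e^{2aU}}{2\pi}\int_{\mathbb R}\big|\Phi(a+it)\,\widehat f(a+it)\big|^2\,dt .
\end{equation}
For real $\tau$ let $e_\tau(u)=e^{i\tau u}$. Then $\|e_\tau\|^2=U$, and $|\widehat{e_\tau}(z)|\le2/|z-i\tau|$ for $\Re z\ge0$. If $\Phi(z)=\sum a_nn^{-z}$ converges absolutely on $\Re z=a$, then
\begin{equation}\label{partial}
V_\Phi e_\tau(u)=e^{i\tau u}\sum_{n\le e^u}a_nn^{-i\tau}.
\end{equation}

Theorem \ref{thm1} follows from two propositions. The first contains no arithmetic.

\begin{proposition}\label{prop1}
Let $z_1,\dots,z_n$ have positive real parts $x_1,\dots,x_n$, and let
\begin{equation}\label{Theta}
\Theta(z)=\prod_{j=1}^n\frac{z-z_j}{z+\overline{z_j}}.
\end{equation}
Then $\|V_\Theta e_\tau\|^2\le U$ for all real $\tau$, and
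\[
\frac1{2\pi}\int_{\mathbb R}\big(U-\|V_\Theta e_\tau\|^2\big)\,d\tau\le\sum_{j=1}^n\big(1-e^{-2x_jU}\big).
\]
\end{proposition}

From now on $L=\log T$, $H=T^h$, and $I=[T+2\sqrt H,\,T+H-2\sqrt H]$.

\begin{proposition}\label{prop2}
Assume RH. Fix $0<\theta<h\le1$ and put $U=\theta L$. Let $\Theta$ be the product \eqref{Theta} formed with the points $\rho'-\frac12$ for which $T<\gamma'\le T+H$ and $\beta'>\frac12$, counted with multiplicity. Then
\[
\int_I\|V_\Theta e_\tau\|^2\,d\tau=\big(c(\theta)+o(1)\big)HL .
\]
\end{proposition}

We shall use some standard facts about $\zeta'(s)$. On RH its non-real zeros satisfy $\frac12\le\beta'<3$. Apart from finitely many, its real zeros consist of one point $-a_n$ in each interval $(-2n-2,-2n)$; see \cite{LM} and \cite[Chapter 11]{T}. Berndt \cite{Be} proved that
\begin{equation}\label{berndt}
\sum_{0<\gamma'\le T}1=\frac T{2\pi}\log\frac T{4\pi e}+O(\log T).
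\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The left-hand side is non-increasing in $\theta$, and $c(\theta)$ is continuous. We may therefore suppose that $\theta<h$. Apply Proposition \ref{prop1} to the product in Proposition \ref{prop2}. The integrand is nonnegative, so we may restrict the integral to $I$. Zeros with $\beta'=\frac12$ contribute nothing to the sum below, and so
\[
\sum_{T<\gamma'\le T+H}\big(1-T^{\theta(1-2\beta')}\big)\ge\big(\theta-c(\theta)+o(1)\big)\frac{HL}{2\pi}.
\]
By \eqref{berndt} and the Riemann--von Mangoldt formula, the number of terms and $N(T,H)$ are both asymptotic to $HL/2\pi$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $V_j$ be the operator attached to the $j$th factor, which equals $1-2x_j/(z+\overline{z_j})$. Then
\[
V_jf=f-2x_jg,\qquad\text{where}\quad g(u)=\int_0^ue^{-\overline{z_j}(u-v)}f(v)\,dv .
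\]
Since $g'=f-\overline{z_j}g$, we have
\[
|f|^2-|V_jf|^2=4x_j\Re(f\overline g)-4x_j^2|g|^2=2x_j\big(|g|^2\big)'
\]
almost everywhere. Integration gives
\begin{equation}\label{rankone}
\|f\|^2-\|V_jf\|^2=2x_j|g(U)|^2=|\langle f,k_j\rangle|^2,
\end{equation}
where $k_j(v)=\sqrt{2x_j}\,e^{-z_j(U-v)}$. Note that $\|k_j\|^2=1-e^{-2x_jU}$.

By \eqref{rankone}, each $V_j$ is a contraction. So is $W_j=V_{j-1}\cdots V_1$, where $W_1$ is the identity. Take $f=W_je_\tau$ in \eqref{rankone} and sum over $j$. The sum telescopes to
\[
U-\|V_\Theta e_\tau\|^2=\sum_{j=1}^n|\langle e_\tau,W_j^*k_j\rangle|^2\ge0 .
\]
By Plancherel's theorem, the integral of the $j$th term over $\tau\in\mathbb R$ is $2\pi\|W_j^*k_j\|^2\le2\pi\|k_j\|^2$.
\end{proof}

\section{Proof of Proposition \ref{prop2}}

Implied constants in this section may depend on $\theta$ and $h$. We have $G(s)=\sum_\rho(s-\rho)^{-1}$, with conjugate zeros taken together. On RH, therefore, $\Re G(s)>0$ for $\sigma>\frac12$, and $G$ is purely imaginary on the critical line away from its poles. Hence
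\[
B(z):=\frac{G(\frac12+z)-L/2}{G(\frac12+z)+L/2}
\]
is holomorphic and bounded by $1$ in $\Re z\ge0$. We first replace $\Theta$ by $B$, and then replace $B$ by a Dirichlet series.

\begin{lemma}\label{lem1}
Uniformly for $\tau\in I$, we have $\|V_\Theta e_\tau\|=\|V_Be_\tau\|+O(1)$.
\end{lemma}

\begin{proof}
Write $\zeta(s)=\chi(s)\zeta(1-s)$, and let $s=\frac12+it$ with $T\le t\le2T$. The function $\ell(t)=-(\chi'/\chi)(s)$ is real, and Stirling's formula gives $\ell(t)=L+O(1)$. Define
\[
b(t):=\frac{\zeta'(s)}{\zeta'(s)+\ell(t)\zeta(s)}=-\frac{\zeta'(s)}{\chi(s)\,\zeta'(1-s)},
\]
where the second expression comes from differentiating the functional equation. It shows that $|b(t)|=1$, and that $b$ is smooth once its removable singularities are filled in.

The functional equation also gives $(\zeta'/\zeta)(s)=iy-\ell/2$ with $y$ real, so that $b=(iy-\ell/2)/(iy+\ell/2)$. By Stirling's formula, $G(s)=iy_1$ with $y_1$ real and $y_1=y+O(1)$. Both partial derivatives of $(iy-r)/(iy+r)$, as a function of $y\in\mathbb R$ and $r>0$, have modulus at most $2/r$. Therefore
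\begin{equation}\label{bB}
b(t)=B(it)+O(1/L).
\end{equation}

Next we use the Hadamard product of the entire function $(s-1)^2\zeta'(s)$, which has order $1$. The real zeros contribute
\[
\sum_n\Big(\frac1{s+a_n}-\frac1{a_n}\Big)+O(1)=-\frac12\log t+O(1)
\]
to its logarithmic derivative, and $\sum\Re(1/\rho')$ converges. Hence
\[
\frac{d}{dt}\arg b(t)=2\Re\frac{\zeta''}{\zeta'}(s)+\ell(t)=-\sum_{\beta'>1/2}\frac{2\beta'-1}{|s-\rho'|^2}+O(1).
\]
The terms with $T<\gamma'\le T+H$ make up exactly $\frac d{dt}\arg\Theta(it)$. If $|t-\tau|\le1$ with $\tau\in I$, every other term has $|t-\gamma'|\ge\sqrt H$. By \eqref{berndt}, those terms total $O(1)$.

Put $\epsilon_\tau=\Theta(i\tau)/b(\tau)$, so that $|\epsilon_\tau|=1$. The last estimate and \eqref{bB} give
\[
\Theta(it)-\epsilon_\tau B(it)\ll\min(1,|t-\tau|)+1/L
\]
when $|t-\tau|\le1$. For all other real $t$ this bound is trivial. Now \eqref{planch} with $a=0$ yields
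\[
\|V_\Theta e_\tau-\epsilon_\tau V_Be_\tau\|^2\ll\int_{\mathbb R}\frac{\min(1,v^2)}{v^2}\,dv+\frac U{L^2}\ll1. \qedhere
\]
\end{proof}

Let $\Lambda^{*k}$ be the $k$-fold Dirichlet convolution of the von Mangoldt function, and put
\[
D_k(u,\tau)=\frac1{L^k}\sum_{n\le e^u}\frac{\Lambda^{*k}(n)}{n^{1/2+i\tau}}.
\]

\begin{lemma}\label{lem2}
Uniformly for $\tau\in I$, we have
\[
\|V_Be_\tau\|=\Big\|\sum_{k\ge1}D_k(\cdot,\tau)\Big\|+O\Big(1+\frac1L\sum_{k\ge1}2^k\|D_k(\cdot,\tau)\|\Big).
\]
\end{lemma}

\begin{proof}
Write $G=\zeta'/\zeta+\omega$, where
\[
\omega(s)=\frac1s+\frac1{s-1}-\frac12\log\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big).
\]
Put $A=L/2+\omega(\frac12+i\tau)$, so that $A=L+O(1)$. Since $\theta<1$, we may fix $a>\frac12$ with $2a\theta<1$. For $s=\frac12+z$ and $\Re z\ge a$, define
\begin{equation}\label{Btilde}
\widetilde B(z)=1-\frac L{A+(\zeta'/\zeta)(s)}=1-\frac LA-\sum_{k\ge1}\frac L{A^{k+1}}\sum_n\frac{\Lambda^{*k}(n)}{n^s}.
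\end{equation}
For large $T$ this converges absolutely and is $O(1)$. We have
\[
B(z)-\widetilde B(z)=\frac{L\,\big(\omega(s)-\omega(\frac12+i\tau)\big)}{\big(L/2+G(s)\big)\big(A+(\zeta'/\zeta)(s)\big)},
\]
and the denominator is $\gg L^2$ in modulus.

Let $z=a+it$. If $|t-\tau|\le\tau/2$, then $\omega'\ll1/T$ on the segment from $\frac12+i\tau$ to $s$. Together with the trivial bound for other $t$, this shows that
\[
B(z)-\widetilde B(z)\ll\min\big(1,|z-i\tau|/T\big).
\]
It follows from \eqref{planch} that
\[
\|V_Be_\tau-V_{\widetilde B}e_\tau\|^2\ll e^{2aU}/T=T^{2a\theta-1}\ll1.
\]
Finally, \eqref{partial} and \eqref{Btilde} give
\[
e^{-i\tau u}\,V_{\widetilde B}e_\tau(u)=1-\frac LA-\sum_{k\ge1}\Big(\frac LA\Big)^{k+1}D_k(u,\tau).
\]
Since $(L/A)^{k+1}=1+O(2^k/L)$ uniformly for $k\ge0$, the lemma follows.
\end{proof}

Estimates of the next kind occur in the work of Farmer, Gonek, and Lee \cite{FGL} on the zeros of $\xi'(s)$. We include a short proof.

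\begin{lemma}\label{lem3}
There is an absolute constant $C$ such that, for $k\ge1$ and $x\ge2$,
\begin{equation}\label{uniform}
\sum_{n\le x}\frac{\Lambda^{*k}(n)^2}n\le\frac{(C\log^2x)^k}{k!}.
\end{equation}
For fixed $j,k\ge1$, as $x\to\infty$,
\begin{equation}\label{asymp}
\sum_{n\le x}\frac{\Lambda^{*j}(n)\Lambda^{*k}(n)}n=\Big(\delta_{jk}\frac{k!}{(2k)!}+o(1)\Big)(\log x)^{j+k}.
\end{equation}
\end{lemma}

\begin{proof}
From $\sum_{d\mid n}\Lambda(d)=\log n$ and induction, $\Lambda^{*k}(n)\le(\log n)^k$. For every $\eta>0$ we also have
\[
\sum_{n\le x}\frac{\Lambda^{*k}(n)}n\le x^\eta\Big(-\frac{\zeta'}\zeta(1+\eta)\Big)^k\le x^\eta\Big(\frac{C_0}\eta\Big)^k
\]
with $C_0$ absolute. The choice $\eta=k/\log x$ proves \eqref{uniform}.

Let $f_v(n)=\sum_{k\ge0}\Lambda^{*k}(n)v^k/k!$. These are the Dirichlet coefficients of $\exp(-v\zeta'/\zeta)$. Thus $f_v$ is multiplicative, $f_v(p)=v\log p$, and the coefficient of $v^k$ in $f_v(p^r)$ is at most $(r\log p)^k$. Taking the logarithm of the Euler product, we obtain an identity of formal power series in $v$ and $w$,
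\[
\sum_n\frac{f_v(n)f_w(n)}{n^{1+\eta}}=R_\eta(v,w)\exp\Big(vw\sum_p\frac{\log^2p}{p^{1+\eta}}\Big).
\]
Here $R_\eta$ has constant term $1$, and each of its coefficients stays bounded as $\eta\to0^+$. The sum over $p$ is asymptotic to $\eta^{-2}$.

Now compare coefficients of $v^jw^k$. The series $\sum\Lambda^{*j}(n)\Lambda^{*k}(n)n^{-1-\eta}$ is asymptotic to $k!\,\eta^{-2k}$ when $j=k$, and it is always $O(\eta^{-2\min(j,k)})$. Its terms are nonnegative. So \eqref{asymp} follows from Karamata's Tauberian theorem if $j=k$, and from the choice $\eta=1/\log x$ if $j\ne k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
The polynomials $D_k(u,\tau)$ with $u\le U$ have length at most $T^\theta=o(H)$. The mean value theorem \cite[Corollary 3]{MV} and \eqref{uniform} give
\[
\int_I\|D_k(\cdot,\tau)\|^2\,d\tau\ll HL\,\frac{C^k}{k!}.
\]
By Minkowski's inequality, the error terms in Lemmas \ref{lem1} and \ref{lem2} have norm $O(\sqrt H)$ in $L^2(I)$.

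For the main term, put $u=\alpha L$ and apply the mean value theorem again:
\[
\int_I\Big\|\sum_{k\ge1}D_k(\cdot,\tau)\Big\|^2d\tau
=\big(1+o(1)\big)HL\int_0^\theta\sum_{j,k\ge1}\frac1{L^{j+k}}\sum_{n\le T^\alpha}\frac{\Lambda^{*j}(n)\Lambda^{*k}(n)}n\,d\alpha .
\]
By \eqref{uniform} and Cauchy's inequality, the $(j,k)$ term is at most $(C^{j+k}/j!\,k!)^{1/2}$, which is summable. Dominated convergence and \eqref{asymp} show that the last integral tends to
\[
\int_0^\theta\sum_{k\ge1}\frac{k!}{(2k)!}\,\alpha^{2k}\,d\alpha=c(\theta).
\]
The proposition now follows from the triangle inequality in $L^2(I)$.
\end{proof}

\section{Proof of Corollary \ref{cor1}}

Let $T_1\le T$. A zero with $\beta'\le\frac12+\nu/\log T$ has $T_1^{1-2\beta'}\ge e^{-2\nu}$. By Theorem \ref{thm1} with $\theta=h=1$, the number of such zeros with $T_1<\gamma'\le2T_1$ is at most $(c(1)+o(1))\,e^{2\nu}N(T_1,T_1)$ as $T_1\to\infty$. Summing over $T_1=T/2,\,T/4,\dots$ gives the first assertion.

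Each distinct zero $\rho$ is a zero of $\zeta'(s)$ of order $m(\rho)-1$. Hence the sum in Theorem \ref{thm1} is at least $N(T,H)-N_d(T,H)$. Taking $\theta=h$ gives the second assertion. \qed

\medskip

{\sc Remark}. For $h=1/3$ the corollary gives a proportion $0.3270\ldots$ of distinct zeros. In intervals of this length, Montgomery's argument with the Fej\'er kernel bounds the mean multiplicity by $1/h+h/3=28/9$. Combined with $(m-3)(m-4)\ge0$, that gives $35/108=0.3240\ldots$. For many other values of $h$, including $h=1$, Montgomery's argument is the better of the two.

\section{Proof of Theorem \ref{thm2}}

For $f(z)=\sum f_nz^n$ put $\mathcal D(f)=\sum n|f_n|^2$. We use Carleson's formula \cite{Ca} in the following form. If $f$ is a polynomial and $\mathcal B$ is a Blaschke product in the unit disc with zeros $\alpha_j$, then
\begin{equation}\label{carleson}
\mathcal D(f\mathcal B)=\mathcal D(f)+\sum_j\frac1{2\pi}\int_0^{2\pi}|f(e^{i\phi})|^2\,\frac{1-|\alpha_j|^2}{|e^{i\phi}-\alpha_j|^2}\,d\phi .
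\end{equation}

Let $F=\xi'-\lambda_1\xi$, where $\lambda_1=G(1)>0$. This entire function has order at most $1$ and is real on the real axis. Its zeros $w$ are of two kinds. First there are the multiple zeros $\rho$ of $\xi$, each with order $m(\rho)-1$. Then there are the solutions of $G(w)=\lambda_1$, which have $\Re w>\frac12$ by RH.

The real parts of the zeros are bounded, because $\Re G(\sigma+it)\to\infty$ uniformly in $t$ as $\sigma\to\infty$. Hence $\sum\Re(1/w)$ converges. Also $F(0)=-2\lambda_1\xi(0)\ne0$. Grouping conjugate zeros, we may therefore write
\begin{equation}\label{had}
F(s)=F(0)\,e^{\kappa s}\prod_w\Big(1-\frac sw\Big)
\end{equation}
with $\kappa$ real. Since $F(1-s)=-\xi'(s)-\lambda_1\xi(s)$, we obtain
\[
\frac{G(s)-\lambda_1}{G(s)+\lambda_1}=-\frac{F(s)}{F(1-s)}=-e^{\kappa(2s-1)}\prod_{\Re w>1/2}\frac{w-s}{\overline w-1+s}.
\]

Let $s=\sigma\to\infty$. The left-hand side tends to $1$. The logarithm of the modulus of the product is
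\[
\frac12\sum_w\log\Big(1-\frac{(2\Re w-1)(2\sigma-1)}{|\overline w-1+\sigma|^2}\Big)\ll\sigma\sum_w\frac1{\sigma^2+|w|^2}=o(\sigma).
\]
Thus $\kappa=0$. The function \eqref{bn} is therefore a Blaschke product $\mathcal B(z)$, whose zeros are the points $1-1/w$ with $\Re w>\frac12$.

Take $f(z)=1-z$ in \eqref{carleson}. On the unit circle $|f|^2=2-2\Re z$, so the zero $1-1/w$ contributes $2\Re(1/w)$. On the critical line we have $2\Re(1/\rho)=|\rho|^{-2}$. Hence
\begin{equation}\label{almost}
\sum_{n\ge1}n(b_n-b_{n-1})^2=1+2\sum_w\Re\frac1w-\sum_{\rho\ \mathrm{distinct}}\frac{m(\rho)-1}{|\rho|^2},
\end{equation}
where $w$ runs over all the zeros of $F$.

The functional equation gives $G(0)=-\lambda_1$ and $G'(0)=G'(1)=\lambda_2-2\lambda_1$. So $F'(0)=\xi(0)(\lambda_2-2\lambda_1+2\lambda_1^2)$. From \eqref{had} with $\kappa=0$,
\[
2\sum_w\Re\frac1w=-2\,\frac{F'(0)}{F(0)}=\frac{\lambda_2}{\lambda_1}-2+2\lambda_1 .
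\]
We insert this in \eqref{almost} and use $2\lambda_1=\sum_{\rho\ \mathrm{distinct}}m(\rho)|\rho|^{-2}$. This gives the formula of the theorem. The criterion for simplicity follows, since the last sum in \eqref{almost} vanishes exactly when every zero is simple. \qed

\end{document}
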